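\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item {\it Proof.} }{\hfill$\lozenge$\end{list}}
\newcommand\abs[1]{\lvert #1\rvert}

\begin{document}
\title{Graphs without three vertex-disjoint $S$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a graph and a set $S$ of its vertices, an $S$-cycle is a cycle that meets $S$.
Kang, Kwon, and Lee (2019) proved that four vertices can hit all $S$-cycles if no two of them are vertex-disjoint. They asked how many vertices are needed if no three are vertex-disjoint.

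We show that the answer lies between $10$ and $14$, and that it is exactly $10$ when all vertices outside $S$ have degree at most three.
We also show that $(4+o(1))k\log_3 k$ vertices suffice whenever there are at most $k$ vertex-disjoint $S$-cycles.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs here are finite, and loops and parallel edges are allowed.
By a theorem of Erd\H{o}s and P\'osa~\cite{EP65}, if a graph has at most $k$ vertex-disjoint cycles, then some $\mathcal{O}(k\log k)$ vertices meet all of its cycles.
Simonovits~\cite{Sim} obtained the bound $(4+o(1))k\log_2 k$, and Voss~\cite{Voss} lowered the leading constant to $2$.
The best possible bound is $3$ for $k=1$, as follows from a structure theorem of Lov\'asz~\cite{Lov}, and it is $6$ for $k=2$~\cite{Voss}.

We study the same problem for cycles through prescribed vertices.
A \emph{rooted graph} $(G,S)$ consists of a graph $G$ and a set $S\subseteq V(G)$, and its \emph{$S$-cycles} are the cycles of $G$ that meet $S$.
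We write $\mu(G,S)$ for the largest number of vertex-disjoint $S$-cycles, and $\tau(G,S)$ for the smallest number of vertices meeting all $S$-cycles. Let
\[ f(k)=\max\{\tau(G,S):\mu(G,S)\le k\}. \]
Kakimura, Kawarabayashi, and Marx~\cite{KKM} proved that $f(k)=\mathcal{O}(k^2\log k)$.
Pontecorvi and Wollan~\cite{PW} improved this to $\mathcal{O}(k\log k)$, which is the correct order of growth.
More recent work treats induced packings of $S$-cycles~\cite{AK}, and packings measured by the number of vertices of $S$ that they cover~\cite{BY}.

For small $k$, Kang, Kwon, and Lee~\cite{KKL} showed that $f(1)=4$, and they asked for the value of $f(2)$.
Two disjoint copies of their example give $f(2)\ge 8$.
As far as we know, the only upper bounds on $f(2)$ so far came from the general theorems above.
We prove that $10\le f(2)\le 14$.

\begin{theorem}\label{thm:lower}
There is a rooted graph $(G,S)$ with $81$ vertices and maximum degree $3$ such that $\mu(G,S)\le 2$ and $\tau(G,S)\ge 10$.
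\end{theorem}

\begin{theorem}\label{thm:upper}
Every rooted graph $(G,S)$ with $\mu(G,S)\le 2$ satisfies $\tau(G,S)\le 14$.
\end{theorem}

We expect that $f(2)=10$, but we have not been able to prove this.
We do obtain the tight bound for a class that contains the example of Theorem~\ref{thm:lower} and all rooted graphs with $S=V(G)$.

\begin{theorem}\label{thm:cubic}
Let $(G,S)$ be a rooted graph in which every vertex outside $S$ has degree at most $3$. If $\mu(G,S)\le 2$, then $\tau(G,S)\le 10$.
\end{theorem}

The method behind Theorem~\ref{thm:upper} works for every packing number.

\begin{theorem}\label{thm:general}
Let $(G,S)$ be a rooted graph with $\mu(G,S)=k\ge 1$ and $\tau(G,S)=t$. Then $t\le k(4\log_3 t+14)$. Consequently,
\[ f(k)\le 4k\log_3 k+\mathcal{O}(k\log\log k). \]
\end{theorem}

In base $2$ the leading constant is $4/\log_2 3<2.53$. It lies between the constants of Voss and of Simonovits for ordinary cycles, and we know of no earlier bound for $S$-cycles with a constant this small.

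Let us outline the proof of the upper bounds.
Following~\cite{PW,KKL}, we work with a subgraph $H$ all of whose cycles are $S$-cycles.
In~\cite{KKL}, the possible shapes of $H$ are examined one by one.
Instead, we restrict $H$ to have maximum degree at most five and maximize its cycle rank.
The main step is to find a set $Z$ of vertices of degree four or five in $H$ such that $Z$, together with one vertex for each independent cycle of $H-Z$, hits every $S$-cycle that meets $H$.
The difficulty comes from paths of $G-S$ that bypass $Z$.
We control them by adapting an exchange argument that Win~\cite{Win} and F\"urer and Raghavachari~\cite{FR} used for spanning trees of small degree.
What remains is a problem about ordinary cycles in $H$, which we solve with weighted versions of the Moore bound.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:lower} contains the example.
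The rest is arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:frame}, we construct $H$ and $Z$.
\item In Section~\ref{sec:five}, we find disjoint cycles in graphs of maximum degree at most five.
\item In Section~\ref{sec:proofs}, we deduce Theorems~\ref{thm:upper} and~\ref{thm:general}.
\item In Section~\ref{sec:cubic}, we prove Theorem~\ref{thm:cubic}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

The \emph{degree} $d_H(v)$ of a vertex $v$ in a graph $H$ is the number of edge-ends at $v$, so a loop counts twice.
``Disjoint'' always means vertex-disjoint, and $\nu(H)$ is the largest number of disjoint cycles in $H$.
If $H$ has $c$ components, then its \emph{cycle rank} is $\beta(H)=\abs{E(H)}-\abs{V(H)}+c$.

For a cycle $C$ of $H$, a \emph{leg} of $C$ is an edge with exactly one end on $C$. Its other end is its \emph{foot}.
An \emph{arc} is a subpath of $C$, including its ends.

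\subsection{Rooted graphs}

As in~\cite{KKL}, a subgraph $H$ of a rooted graph $(G,S)$ is an \emph{$S$-cycle subgraph} if $H-S$ is a forest.
In that case $\nu(H)\le\mu(G,S)$.
For a subgraph $G'$ of $G$, we abbreviate $\tau(G',S\cap V(G'))$ to $\tau(G',S)$.
The next observation also appears in~\cite{KKL}.

\begin{lemma}\label{lem:rank}
Every $S$-cycle subgraph $H$ has a set $T\subseteq S\cap V(H)$ such that $\abs{T}\le\beta(H)$ and $H-T$ is a forest.
\end{lemma}
\begin{proof}
As long as a cycle remains, delete a vertex of $S$ on it. Each deletion lowers the cycle rank.
\end{proof}

Subdividing an edge by a vertex outside $S$ changes neither $\mu$ nor $\tau$.
So it suffices to prove Theorems~\ref{thm:upper} and~\ref{thm:general} for simple graphs.

\subsection{Cores}

The \emph{core} of a graph $H$ is obtained by applying the following operations as long as possible: delete a vertex of degree at most $1$; suppress a vertex of degree $2$ that has no loop; delete a component consisting of one vertex and one loop.
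These operations increase neither $\nu$ nor any degree, and every vertex of the core has degree at least $3$.

\begin{theorem}[Lov\'asz~\cite{Lov}; see also~\cite{KKY}]\label{thm:lovasz}
A graph with minimum degree at least $3$ and no two disjoint cycles is one of the following.
\begin{enumerate}[(a)]
\item The graph $K_5$.
\item A wheel whose spokes may be parallel edges.
\item A graph obtained from $K_{3,p}$, for some $p\ge 0$, by adding any number of edges inside the part of size three.
\item A graph with a vertex $x$ whose deletion leaves a forest.
\end{enumerate}
\end{theorem}

\subsection{Mass and cost}

Let $H$ have maximum degree at most $5$. The \emph{mass} and the \emph{cost} of a vertex $v$ are
\[ m(v)=\min\{d_H(v)-2,\,2\}\qquad\text{and}\qquad w(v)=m(v)+d_H(v)-2 .\]
Thus vertices of degree $3,4,5$ have mass $1,2,2$ and cost $2,4,5$, respectively.
Let $m(H)$ be the total mass of $H$.
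The cost $w(P)$ of a path or cycle $P$ is the sum of the costs of its vertices, always computed in $H$.
If $H$ has maximum degree at most $4$, then $m(H)=2(\abs{E(H)}-\abs{V(H)})$, and $m(H)$ and all costs are even.

\begin{lemma}\label{lem:mass}
Let $H$ have maximum degree at most $5$.
\begin{enumerate}[(1)]
\item Deleting an edge lowers the mass by at most $2$. It does not change the mass if the edge joins two distinct vertices of degree $5$.
\item None of the operations defining the core lowers the mass.
\item For every cycle $C$ of $H$, we have $m(H-V(C))\ge m(H)-w(C)$.
\item If $\nu(H)\le 1$, then $m(H)\le 11$. If in addition the maximum degree is at most $4$, then $m(H)\le 10$, and equality implies that the core of $H$ is $K_5$ or $K_{3,4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex loses at most one unit of mass when its degree drops by one, and none when its degree drops from $5$ to $4$.
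Vertices of degree $0,1,2$ have mass $-2,-1,0$.
This proves (1) and (2). It also proves (3), since $C$ has at most $\sum_{v\in V(C)}(d_H(v)-2)$ legs.

For (4), we may pass to the core by (2), and we apply Theorem~\ref{thm:lovasz} unless the core is empty.
The graph $K_5$ has mass $10$.
In cases (b) and (d), the total mass of the vertices other than the hub or $x$ is at most the degree of that vertex, so $m(H)\le 7$.
In case (c), we have $m(H)\le p+6$, and $p$ is at most the maximum degree. If $p$ and the maximum degree both equal $4$, then no edge has been added to $K_{3,4}$.
\end{proof}

\section{An example in which nine vertices do not suffice}\label{sec:lower}

The example comes from a general construction.

\begin{lemma}\label{lem:truncate}
For every loopless cubic graph $J$, there is a rooted graph $(G,S)$ with $3\abs{V(J)}+\abs{E(J)}$ vertices and maximum degree $3$ such that $\mu(G,S)\le\nu(J)$ and $\tau(G,S)\ge\beta(J)$.
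\end{lemma}
\begin{proof}
Replace each vertex of $J$ by a triangle, attaching its three edges to different corners. Then subdivide each original edge once, and let $S$ be the set of subdividing vertices.
Each edge $e$ of $J$ becomes a path $P_e$ on three vertices, and these paths partition $V(G)$.

An $S$-cycle that meets a triangle uses exactly two of the three edges leaving it.
Hence each $S$-cycle yields a cycle of $J$, and disjoint $S$-cycles yield disjoint cycles.

If $X\subseteq V(G)$ has fewer than $\beta(J)$ vertices, then the edges $e$ with $V(P_e)\cap X=\emptyset$ contain a cycle of $J$.
The corresponding paths $P_e$, joined by edges of the triangles, form an $S$-cycle avoiding $X$.
\end{proof}

We now need a cubic graph on $18$ vertices without three disjoint cycles.
The existence of such a graph goes back to the work of Moon~\cite{Moon} on edge-disjoint cycles. We give one that can be checked by hand.

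\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The M\"obius--Kantor graph has vertices $u_i,v_i$ and edges $u_iu_{i+1}$, $u_iv_i$, $v_iv_{i+3}$ for $i\in\mathbb{Z}_8$. It is cubic and has girth $6$.
Let $J$ be obtained from it by subdividing $u_0v_0$ with a vertex $p$, subdividing $u_4v_4$ with a vertex $q$, and adding the edge $pq$.
Then $J$ has $18$ vertices and $27$ edges, so $\beta(J)=10$.
By Lemma~\ref{lem:truncate}, it is enough to show that $\nu(J)\le 2$.

In $J-\{p,q\}$, the shortest paths from $\{u_0,v_0\}$ to $\{u_4,v_4\}$ are
\[ u_0u_1v_1v_4,\qquad u_0u_7v_7v_4,\qquad v_0v_3u_3u_4,\qquad v_0v_5u_5u_4 .\]
Hence $J$ has girth $6$, and three disjoint cycles would be $6$-cycles covering $V(J)$.
The one through $p$ must use $pq$, and so it contains one of these four paths.
Using the symmetries $i\mapsto -i$ and $i\mapsto i+4$, we may assume that it is $pu_0u_1v_1v_4qp$.
After deleting this cycle, each of $u_7,v_7,u_2,u_4$ has degree $2$.
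So one of the other two cycles contains the path $u_6u_7v_7v_2u_2u_3u_4u_5$, which has eight vertices. This is a contradiction.
\end{proof}

\section{Reduction to maximum degree five}\label{sec:frame}

The following proposition is our main tool.

\begin{proposition}\label{prop:frame}
Let $(G,S)$ be a simple rooted graph with an $S$-cycle.
Then $G$ has a connected $S$-cycle subgraph $H$ with all degrees between $2$ and $5$, and a set $Z\subseteq V(H)$, such that
\begin{enumerate}[(1)]
\item $d_H(v)\ge 4$ for all $v\in Z$, and $d_H(v)\le 4$ for all $v\in V(H)\setminus Z$, and
\item $\tau(G,S)\le\abs{Z}+\beta(H-Z)+\tau(G-V(H),S)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Among all connected $S$-cycle subgraphs of maximum degree at most $5$, choose $H$ so that
\begin{enumerate}[(H1)]
\item $\beta(H)$ is maximum,
\item subject to (H1), the number of vertices of degree $5$ is minimum, and
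\item subject to (H1) and (H2), the number of edges is minimum.
\end{enumerate}
Then $\beta(H)\ge 1$, and $H$ has minimum degree at least $2$ by (H3).

For $R\subseteq V(G)$, let $H_R=H[R\cap V(H)]$. We call $R$ a \emph{zone} if
\begin{enumerate}[(Z1)]
\item $R\cap S=\emptyset$ or $\abs{R}=1$,
\item $H_R$ is a non-empty tree whose vertices have degree at most $4$ in $H$, and
\item for every $v\in R$, there is a tree $T_v$ in $G[R]$ containing $v$ and $V(H_R)$ such that, in the graph $(H-E(H_R))\cup T_v$, all vertices of $T_v$ have degree at most $4$ and $v$ has degree at most $3$.
\end{enumerate}
Note that a zone may contain vertices outside $H$, and that $G[R]$ is connected by (Z3).

We refer to the replacement of $H_R$ by $T_v$ as \emph{opening $v$}.
It exchanges a subtree of the forest $H-S$ for another tree, or does nothing if $R\subseteq S$.
So the result is a connected $S$-cycle subgraph of maximum degree at most $5$, with the same cycle rank and the same vertices of degree $5$ as $H$.
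Vertices in disjoint zones can be opened simultaneously.

Each vertex of degree at most $3$ in $H$ forms a zone by itself.
So we can choose a family $\mathcal{R}$ of pairwise disjoint zones covering all these vertices, with $\abs{\mathcal{R}}$ minimum.
Let $U$ be the union of the zones in $\mathcal{R}$, and let $Z=V(H)\setminus U$. Then (1) holds.

\begin{claim}\label{claim:link}
Let $P$ be a path of $G$ whose ends lie in distinct zones of $\mathcal{R}$ and whose internal vertices lie outside $U\cup V(H)$. Then $P$ is an edge of $H$.
\end{claim}
\begin{clproof}
Suppose not. Let $u\in R$ and $v\in R'$ be the ends of $P$, where $R,R'\in\mathcal{R}$.
Let $H^*$ be obtained from $H$ by opening $u$ and $v$ and then adding $P$.
Then $H^*$ is connected, has maximum degree at most $5$, has the same vertices of degree $5$ as $H$, and satisfies $\beta(H^*)=\beta(H)+1$.

By (H1), the graph $H^*-S$ has a cycle $D$. This cycle contains $P$, and it is the only cycle of $H^*-S$.
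It follows that $R$, $R'$, and $P$ avoid $S$, and that $H_R$ and $H_{R'}$ lie in one component of the forest $H-S$.
Let $Q$ be the shortest path from $H_R$ to $H_{R'}$ in this forest. Then $Q$ is contained in $D$.

For each edge $e$ of $Q$, the graph $H^*-e$ is a connected $S$-cycle subgraph of cycle rank $\beta(H)$.
Therefore, by (H2), no vertex of $Q$ has degree $5$ in $H$.

Let $R^*$ be the union of $V(P)$, $V(Q)$, and all zones of $\mathcal{R}$ that meet $Q$. We show that $R^*$ is a zone.
It avoids $S$, by (Z1) for the old zones.
The graph $H_{R^*}$ is a connected subgraph of $H-S$ whose vertices have degree at most $4$ in $H$. So (Z1) and (Z2) hold.

To check (Z3), let $y\in R^*$.
If $y$ belongs to a zone of $\mathcal{R}$, open $y$ in that zone and leave the rest of $H_{R^*}$ unchanged.
Otherwise, $y$ is an internal vertex of $P$ or of $Q$.
Choose an edge $e$ of $Q$, incident with $y$ if $y\in V(Q)$.
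The subgraph of $H^*-e$ induced by its vertices in $R^*$ is a tree containing $y$ and $V(H_{R^*})$.
All vertices of this tree have degree at most $4$ in $H^*-e$, and $y$ has degree at most $3$. So (Z3) holds.

The zone $R^*$ contains $R$ and $R'$, and it is disjoint from all zones of $\mathcal{R}$ that miss $Q$.
Replacing the zones that meet $Q$ by $R^*$ contradicts the minimality of $\abs{\mathcal{R}}$.
\end{clproof}

By Lemma~\ref{lem:rank}, there is a set $T\subseteq S\cap V(H-Z)$ with $\abs{T}\le\beta(H-Z)$ such that $H-(Z\cup T)$ is a forest.
By (Z1), each vertex of $T$ forms a zone of $\mathcal{R}$ by itself.

\begin{claim}\label{claim:avoid}
Every $S$-cycle of $G-(Z\cup T)$ is disjoint from $H$.
\end{claim}
\begin{clproof}
Suppose that an $S$-cycle $C$ of $G-(Z\cup T)$ meets $H$.
All vertices of $H$ on $C$ lie in $U$.
By Claim~\ref{claim:link}, whenever $C$ moves from one zone of $\mathcal{R}$ to a different one, it does so along an edge of $H$.
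Contracting the trees $H_R$ in $H-(Z\cup T)$ gives a forest. If $C$ met two or more zones, these edges would form a closed trail in that forest.
Hence $C$ meets exactly one zone $R\in\mathcal{R}$.

Suppose first that $R=\{s\}$ with $s\in S$.
Then $d_H(s)\le 3$ by (Z3), and $C$ meets $H$ only in $s$. So $H\cup C$ contradicts (H1).

Thus $R\cap S=\emptyset$. Choose $s\in S\cap V(C)$, and follow $C$ from $s$ in both directions until it first reaches $R$, at vertices $u$ and $v$.
This gives a path through $s$, or all of $C$ if $u=v$, whose other vertices lie outside $R\cup V(H)$.
Open $u$. If $v\notin V(T_u)$, prolong the path by a shortest path in $G[R]$ from $v$ to $T_u$.
We obtain a path or cycle $P$ through $s$ that is attached to the opened graph at $u$ and at a vertex $v'$ of $T_u$, where possibly $v'=u$.

In the opened graph, $u$ has degree at most $3$ and $v'$ has degree at most $4$. So adding $P$ keeps all degrees at most $5$.
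It raises the cycle rank by one, and every new cycle contains $s$. This contradicts (H1).
\end{clproof}

By Claim~\ref{claim:avoid}, the union of $Z\cup T$ and a set hitting all $S$-cycles of $G-V(H)$ hits all $S$-cycles of $G$. This proves (2).
\end{proof}

Next, we bound $\abs{Z}+\beta(H-Z)$ in terms of the mass of $H$.

\begin{lemma}\label{lem:count}
Let $H$ and $Z$ be as in Proposition~\ref{prop:frame}.
\begin{enumerate}[(1)]
\item If $Z=\emptyset$, then $\beta(H)=m(H)/2+1$.
\item If $Z\neq\emptyset$ and $H$ has no bridge, then $\abs{Z}+\beta(H-Z)\le m(H)/2$.
\item In all cases, $\abs{Z}+\beta(H-Z)\le m(H)/2+\nu(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a component $K$ of $H-Z$, let $a_K$ be the number of edges between $K$ and $Z$.
The vertices of $K$ have degree at most $4$ in $H$, so their total mass in $H$ is
\[ 2\abs{E(K)}+a_K-2\abs{V(K)}=2\beta(K)-2+a_K. \]
Every vertex of $Z$ has mass $2$. Therefore
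\[ \abs{Z}+\beta(H-Z)=\frac{m(H)}{2}+\sum_K\Bigl(1-\frac{a_K}{2}\Bigr). \]
This gives (1) and (2), and it gives (3) when $Z=\emptyset$.
If $Z\ne\emptyset$, then only the components with $a_K=1$ contribute positively to the sum.
Each of them contains a cycle, because $H$ has minimum degree at least $2$. So there are at most $\nu(H)$ of them, and (3) follows.
\end{proof}

\section{Disjoint cycles in graphs of maximum degree five}\label{sec:five}

Let $M$ be a positive integer. A graph $H$ is \emph{$M$-reduced} if all its degrees lie in $\{3,4,5\}$, no edge joins two distinct vertices of degree $5$, and $M\le m(H)\le M+1$.

Suppose that $H$ has maximum degree at most $5$ and $m(H)\ge M$.
Delete edges and apply the core operations as long as the mass stays at least $M$.
By Lemma~\ref{lem:mass}(1) and (2), the result is $M$-reduced. Neither $\nu$ nor the maximum degree has increased.

\subsection{Three cycles}

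We begin with a weighted Moore bound.

\begin{lemma}\label{lem:moore}
Let $H$ be a graph with minimum degree at least $3$ and maximum degree $\Delta\le 5$, in which no edge joins two distinct vertices of degree $5$.
Suppose that every cycle has cost at least $19$.
Then $m(H)\ge 32$ if $\Delta=5$, and $m(H)\ge 30$ otherwise.
\end{lemma}
\begin{proof}
If $\Delta=3$, then $H$ has girth at least $10$, and hence at least $1+3+6+12+24$ vertices.
So assume that $\Delta\in\{4,5\}$, and let $x$ be a vertex of degree $\Delta$. Then $w(x)=\Delta$, the neighbors of $x$ have degree at most $4$, and $H$ has girth at least $4$.

The \emph{height} of a path starting at $x$ is the total cost of its internal vertices.
Two distinct paths of height at most $4$ with the same last vertex would contain a cycle of cost at most $5+4+4+5=18$.
So the paths of height at most $4$ form a tree $B$ rooted at $x$. Let $h(v)$ be the height of the path of $B$ ending at $v$.
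The tree has the following shape.
\begin{itemize}
\item A neighbor of $x$ of degree $4$ has three children, each of height $4$.
\item A neighbor of $x$ of degree $3$ has two children, each of height $2$.
\item A vertex of height $2$ and degree $3$ has two children, each of height $4$.
\end{itemize}
The remaining vertices of $B-x$ are its leaves. Every edge of $H$ incident with a non-leaf vertex of $B$ belongs to $B$.

Call a leaf \emph{light} if it has height $2$, or if it has height $4$ and degree $3$.
A light leaf $v$ satisfies $h(v)+w(v)=6$, unless it has degree $5$, in which case $h(v)+w(v)=7$.
So no two light leaves are adjacent, for they would lie on a cycle of cost at most $5+6+7=18$.
If $\Delta=4$, then a light leaf is adjacent to no leaf at all, since such an edge would give a cycle of cost at most $4+6+8=18$.

Let $\varepsilon=1/6$ if $\Delta=5$, and let $\varepsilon=1/3$ if $\Delta=4$.
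Give every vertex a charge equal to its mass.
Then let each light leaf take $\varepsilon$ from its neighbor along each incident edge not in $B$.
The final charges are as follows.
\begin{itemize}
\item A vertex outside $B$ has non-negative charge, as $1-3\varepsilon\ge 0$ and $2-5\varepsilon\ge0$.
\item A leaf of height $4$ has charge at least $1+2\varepsilon$. This is clear if it is light. Otherwise it keeps at least $2-4\varepsilon=1+2\varepsilon$ when $\Delta=5$, and it keeps $2$ when $\Delta=4$.
\item A vertex of height $2$, together with its children if it has any, has charge at least $\min\{2+3\varepsilon,\ 1+2(1+2\varepsilon)\}=2+3\varepsilon$.
\end{itemize}
So each neighbor of $x$, together with its descendants, has charge at least
\[ \min\{2+3(1+2\varepsilon),\ 1+2(2+3\varepsilon)\}=5+6\varepsilon. \]
Hence $m(H)\ge 2+\Delta(5+6\varepsilon)$, which is $32$ for $\Delta=5$ and $30$ for $\Delta=4$.
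\end{proof}

\begin{proposition}\label{prop:four}
If $H$ has maximum degree at most $4$ and $m(H)\ge 28$, then $\nu(H)\ge 3$.
\end{proposition}
\begin{proof}
Suppose that $\nu(H)\le 2$. We may assume that $H$ is $28$-reduced, and then $m(H)=28$ by parity.
By Lemma~\ref{lem:mass}(3) and (4), every cycle has cost at least $18$.
By Lemma~\ref{lem:moore}, some cycle $C$ has cost exactly $18$. Let $H'=H-V(C)$.

We have $\sum_{v\in V(C)}(d_H(v)-2)=9$. If $C$ has $\ell$ legs, then $\ell\le 9$ and $m(H')=28-9-\ell$.
Since $\nu(H')\le 1$, Lemma~\ref{lem:mass}(4) shows that $\ell=9$ and that the core of $H'$ is $K_5$ or $K_{3,4}$.

\begin{claim}\label{claim:feet}
No path of $H'$ of cost at most $4$, possibly a single vertex, joins the feet of two distinct legs.
\end{claim}
\begin{clproof}
Suppose that such a path exists.
If the two legs have the same end on $C$, we obtain a cycle of cost at most $8$.
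Otherwise, the two arcs of $C$ between their ends have total cost at most $18+4+4$.
One of them has cost at most $13$, and we obtain a cycle of cost at most $17$. Both are impossible.
\end{clproof}

By Claim~\ref{claim:feet}, no vertex of $H'$ is the foot of two legs. So $H'$ has minimum degree at least $2$.
Its vertices of degree $2$ are feet of cost $2$, and by the same claim no two of them are adjacent.
Hence $H'$ is obtained from its core by subdividing each edge at most once.
The vertices of degree $4$ in the core are not feet.

If the core is $K_5$, then exactly nine of its edges are subdivided.
A triangle through the tenth edge gives a cycle of cost $3\cdot 4+2\cdot 2=16$, a contradiction.

So the core is $K_{3,4}$. Deleting its three vertices of degree $4$ from $H'$ leaves four stars, and one of them contains at least three of the nine feet.
Choose three feet in this star, including its center if the center is a foot.
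The three paths between them in the star have costs $6,6,8$ if the center is chosen, and $6,6,6$ otherwise.
The corresponding legs have distinct ends on $C$, since otherwise there is a cycle of cost at most $12$.
These ends divide $C$ into three arcs of total cost at most $18+3\cdot 4=30$.
Combining each arc with the matching path and legs, we get three cycles of total cost at most $30+20<3\cdot 18$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:five}
If $H$ has maximum degree at most $5$ and $m(H)\ge 30$, then $\nu(H)\ge 3$.
\end{proposition}
\begin{proof}
We may assume that $H$ is $30$-reduced, so $m(H)\le 31$.
By Proposition~\ref{prop:four}, we may also assume that $H$ has a vertex of degree $5$.
Lemma~\ref{lem:moore} then gives a cycle $C$ of cost at most $18$.
By Lemma~\ref{lem:mass}(3) and (4), the graph $H-V(C)$ has mass at least $12$ and contains two disjoint cycles.
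\end{proof}

\subsection{Many cycles}

For large mass we count non-backtracking walks, in the spirit of Alon, Hoory, and Linial~\cite{AHL}.

\begin{proposition}\label{prop:many}
Let $M$ be a positive integer and let $L=8\log_3(M+1)+20$.
If $H$ has maximum degree at most $5$ and $m(H)\ge M$, then $\nu(H)\ge M/L$.
\end{proposition}
\begin{proof}
Keep $M$ and $L$ fixed. We prove by induction on $M'\in\{1,\dots,M\}$ that $m(H)\ge M'$ implies $\nu(H)\ge M'/L$.
We may assume that $H$ is $M'$-reduced, so it has at most $M+1$ vertices.
It suffices to find a cycle $C$ of cost at most $L$.
Indeed, if $w(C)\ge M'$, then $1\ge M'/L$. Otherwise we apply the induction hypothesis to $H-V(C)$, whose mass is at least $M'-w(C)$.

We may assume that $H$ has no loop.
Start a walk along a fixed edge. At each vertex $v$, continue along one of the other $d_H(v)-1$ edges, chosen uniformly at random.
Stop as soon as the total cost of the internal vertices, counted with multiplicity, exceeds $4\log_3(M+1)$.

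Since $2\ge 3^{2/4}$, $3=3^{4/4}$, and $4\ge 3^{5/4}$, every vertex satisfies $d_H(v)-1\ge 3^{w(v)/4}$.
So each possible walk has probability less than $1/(M+1)$.
Hence there are more than $M+1$ possible walks, and two of them end at the same vertex.
The union of two distinct non-backtracking walks with the same ends contains a cycle.
Its cost is at most $2(4\log_3(M+1)+5)+5+5=L$.
\end{proof}

\section{The upper bounds}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $G$ is simple and has an $S$-cycle.
Take $H$ and $Z$ from Proposition~\ref{prop:frame}, and let $b=\abs{Z}+\beta(H-Z)$.

Suppose first that $G-V(H)$ has an $S$-cycle. Then neither $H$ nor $G-V(H)$ has two disjoint $S$-cycles.
Lemmas~\ref{lem:mass}(4) and~\ref{lem:count}(3) give $b\le 11/2+1$.
Also $\tau(G-V(H),S)\le f(1)=4$ by~\cite{KKL}. Hence $\tau(G,S)\le 10$.

So we may assume that $G-V(H)$ has no $S$-cycle, and then $\tau(G,S)\le b$. Recall that $\nu(H)\le 2$.
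\begin{itemize}
\item (Case 1. $Z=\emptyset$.) Then $H$ has maximum degree at most $4$. By Proposition~\ref{prop:four} and parity, $m(H)\le 26$. So $b\le 14$ by Lemma~\ref{lem:count}(1).
\item (Case 2. $Z\neq\emptyset$ and $H$ has no bridge.) By Proposition~\ref{prop:five}, $m(H)\le 29$. So $b\le 14$ by Lemma~\ref{lem:count}(2).
\item (Case 3. $H$ has a bridge $e$.) As $H$ has minimum degree at least $2$, both components of $H-e$ contain a cycle. So neither contains two disjoint cycles. By Lemma~\ref{lem:mass}(1) and (4), $m(H)\le 11+11+2=24$. So $b\le 14$ by Lemma~\ref{lem:count}(3).
\end{itemize}
In each case, $\tau(G,S)\le 14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $G$ is simple and that $t>k$.
Apply Proposition~\ref{prop:frame}, delete the vertices of the subgraph that it provides, and repeat until no $S$-cycle remains.
Let $H$ be the disjoint union of these subgraphs. It has maximum degree at most $5$, and $\nu(H)\le k$.
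Summing the bounds of Lemma~\ref{lem:count}(3) gives $t\le m(H)/2+k$.

Proposition~\ref{prop:many} with $M=2(t-k)$ now gives $2(t-k)\le k(8\log_3(2t)+20)$. Therefore
\[ t\le k\,(4\log_3(2t)+11)\le k\,(4\log_3 t+14). \]
This inequality implies $t=\mathcal{O}(k^2)$, and hence $t=\mathcal{O}(k\log k)$.
So $\log_3t\le\log_3k+\mathcal{O}(\log\log k)$, and the bound on $f(k)$ follows.
\end{proof}

\section{The case of small degrees outside $S$}\label{sec:cubic}

For a graph $H$ with arbitrary degrees, let
\[ \beta^*(H)=\min_X\bigl(\abs{X}+\beta(H-X)\bigr), \]
where $X$ ranges over the sets of vertices of degree at least $4$ in $H$.
Deleting a vertex of degree at most $1$, or suppressing a loopless vertex of degree $2$, does not lower $\beta^*$ and does not change $\nu$.
So in the next two lemmas, we may assume that each component of $H$ has minimum degree at least $3$ or is a single loop.

\begin{lemma}\label{lem:star1}
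If $\nu(H)\le 1$, then $\beta^*(H)\le 4$.
\end{lemma}
\begin{proof}
This is clear if $H$ is empty or a single loop. Otherwise we apply Theorem~\ref{thm:lovasz}.
For $K_5$, let $X$ consist of three vertices.
In cases (b) and (d), let $X$ consist of the hub or $x$ if that vertex has degree at least $4$. If it has degree $3$, then $\beta(H)\le 3$.

In case (c), let $X$ consist of the vertices of degree at least $4$ in the part of size three.
If $X=\emptyset$, then $H$ is cubic with at most six vertices, so $\beta(H)\le 4$.
If $\abs{X}=1$, then $\beta(H-X)\le 2$. If $\abs{X}\ge 2$, then $H-X$ is a forest.
\end{proof}

\begin{lemma}\label{lem:star2}
If $\nu(H)\le 2$, then $\beta^*(H)\le 10$.
\end{lemma}
\begin{proof}
We may assume that $H$ has a cycle. Let $C$ be a shortest cycle, let $g$ be its length, and let $H'=H-V(C)$. Then $\nu(H')\le 1$.

Suppose first that $g\le 6$.
By Lemma~\ref{lem:star1}, there is a set $X'$ of vertices of degree at least $4$ in $H'$ with $\abs{X'}+\beta(H'-X')\le 4$.
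Let $Y$ be the set of vertices of $C$ that have degree at least $4$ in $H$.
The graph $H-(X'\cup Y)$ arises from the disjoint union of $H'-X'$ and $C-Y$ by adding at most $g-\abs{Y}$ edges.

If $Y\ne\emptyset$, then $C-Y$ is a forest, so the cycle rank exceeds $\beta(H'-X')$ by at most $g-\abs{Y}$.
If $Y=\emptyset$, then $C$ itself contributes $1$. In this case, either some added edge is a leg, and the first leg does not raise the cycle rank, or there are at most three added edges.
In all cases $\beta^*(H)\le 4+6$.

It remains to rule out $g\ge 7$. In this case $H$ has minimum degree at least $3$. The cycle $C$ has no chord, so $H'$ is non-empty.
If a path of $H'$ with $j$ vertices joins the feet of two distinct legs, then $g\le j+\lfloor g/2\rfloor+1$, and so $j\ge 3$.
It follows that $H'$ has minimum degree at least $2$, and that its vertices of degree $2$ are pairwise non-adjacent feet.
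Hence $H'$ is obtained from its core by subdividing each edge at most once, and the core has no cycle of length at most $3$.

The only graphs in Theorem~\ref{thm:lovasz} without such a cycle are the graphs $K_{3,p}$ with $p\ge 3$.
(In case (d), either the forest is empty and $x$ has a loop, or some vertex of the forest sends two edges to $x$.)
Take two vertices in the part of size $p$.
If each were incident with an unsubdivided edge, then a $4$-cycle through these two edges would give a cycle of length at most $6$ in $H$.
So one of them is adjacent in $H'$ to three feet.

The corresponding legs have distinct ends on $C$, as $H$ has no $4$-cycle.
These ends divide $C$ into three arcs with $g+3$ vertices in total.
Each arc extends to a cycle with three more vertices. Thus $3g\le g+12$, contradicting $g\ge 7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $F$ be the union of spanning trees of the components of $G-S$.
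Let $H$ be the spanning subgraph of $G$ formed by $F$ and all edges incident with $S$.
Then $H$ is an $S$-cycle subgraph, so $\nu(H)\le 2$.
By Lemma~\ref{lem:star2}, there is a set $X$ of vertices of degree at least $4$ with $\abs{X}+\beta(H-X)\le 10$. By assumption, $X\subseteq S$.
By Lemma~\ref{lem:rank}, there is a set $T\subseteq S$ with $\abs{X\cup T}\le 10$ such that $H-(X\cup T)$ is a forest.

Suppose that an $S$-cycle $C$ of $G$ avoids $X\cup T$.
Replace each edge of $C-S$ by the path of $F$ between its ends.
This gives a closed walk in $H-(X\cup T)$ that uses some edge incident with $S$ exactly once, which is impossible in a forest.
Hence $\tau(G,S)\le 10$.
\end{proof}

\section{Concluding notes}

We have shown that $10\le f(2)\le 14$, so the question of Kang, Kwon, and Lee is not yet settled in full.
A vertex that lies on no cycle of $G-S$ can be added to $S$ without creating new $S$-cycles.
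Hence, by Theorem~\ref{thm:cubic}, any rooted graph with $\mu(G,S)\le 2$ and $\tau(G,S)\ge 11$ must have a vertex of degree at least $4$ on a cycle of $G-S$.

Let $r(k)$ be the largest cycle rank of a loopless cubic graph with at most $k$ disjoint cycles.
This is the cubic form of the extremal problem on edge-disjoint cycles studied by Erd\H{o}s and P\'osa~\cite{EP62} and by Moon~\cite{Moon}.
Lemma~\ref{lem:truncate} shows that $f(k)\ge r(k)$ for every $k$, and the graph $K_{3,3}$ gives $f(1)=r(1)=4$.

\begin{question}
Is $f(2)=10$? More generally, is $f(k)=r(k)$ for every $k$?
\end{question}

\end{document}
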